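\documentclass[a4paper]{article}
\usepackage{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage{enumerate}
\usepackage{titlesec}
\usepackage{hyperref}

\titleformat{\section}[block]{\sffamily\scshape\filcenter\Large}{\thesection.\ }{0pt}{}
\renewcommand{\thesubsection}{(\thesection\alph{subsection})}
\titleformat{\subsection}[runin]{\normalfont\bfseries}{\indent\thesubsection\ }{0pt}{}
\DeclareTextFontCommand{\emph}{\bfseries}
\newtheoremstyle{plainsc}{4pt}{4pt}{\normalfont}{}{\scshape}{.}{.5em}{}
\swapnumbers
\theoremstyle{plainsc}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\V}{\mathbb{V}}
\newcommand{\W}{\mathcal{W}}
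\newcommand{\PP}{\mathscr{P}}
\newcommand{\ii}{\sqrt{-1}}
\newcommand{\st}{\mathrm{st}}
\newcommand{\cc}{\mathfrak{c}}
\newcommand{\ff}{\mathfrak{f}}
\newcommand{\oo}{\mathfrak{o}}
\newcommand{\HF}{\mathit{HF}}
\newcommand{\HW}{\mathit{HW}}
\newcommand{\CW}{\mathit{CW}}
\DeclareMathOperator{\rRe}{Re}
\DeclareMathOperator{\rIm}{Im}
\DeclareMathOperator{\supp}{supp}

\title{Fukaya Categories of Hyperplane Arrangements:\\ Chambers as Cocores}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Lee, Li, Liu and Mak proved that the partially wrapped Fukaya category of the complexified complement of a simple polarized hyperplane arrangement is generated by the bounded feasible chambers, and that the endomorphism algebra of these chambers is the deformed hypertoric convolution algebra. We give a shorter proof of both statements, over $\Z$ and in the same generality. Generation is read off from a single plurisubharmonic function that has the chambers as unstable manifolds, without sectorial decompositions or Lagrangian surgery. The algebra is computed with a wrapping for which every relevant holomorphic triangle is constant.
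\end{abstract}

\section{Introduction}

\subsection{Main Results.}
A real hyperplane arrangement provides a Stein manifold, the complement of the complexified hyperplanes. It also provides Lagrangians in that manifold, the real chambers. Lauda, Licata and Manion \cite{LLM} conjectured that a partially wrapped Fukaya category of the complement is described by a hypertoric convolution algebra. Lee, Li, Liu and Mak \cite{LLLM} proved this, and our purpose is to give a shorter proof of their result.

Let $\V$ be a simple polarized arrangement in $\R^d$, given by affine functions $\ell_1,\dots,\ell_n$ and a polarization $\xi$. Its complement
\[
M=\{z\in\C^d\mid \ell_1(z)\cdots\ell_n(z)\neq0\}
\]
inherits a Liouville structure from $(\C^*)^n$, and a fibre of $\xi$ over a large positive number is a stop in it. Let $\PP$ be the set of chambers on which $\xi$ is bounded above. The interior $L_\alpha$ of a chamber $\alpha\in\PP$ is an object of the partially wrapped Fukaya category $\W(M,\xi)$. Precise definitions are in Section \ref{sec:geometry}, and the convolution algebra $\widetilde B(\V)$ is recalled in Section \ref{ss:algebra}.

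\paragraph{Conventions.} Coefficients are in $\Z$, and gradings are defined by $dz_1\wedge\dots\wedge dz_d$. Generation means generation by shifts and cones, without summands. Compositions are written from left to right. Liouville and Hamiltonian vector fields are defined by $\iota_Z\omega=\lambda$ and $\omega(\cdot,X_H)=dH$, and $\psi_H$ is the time-one flow of $X_H$.

\begin{theorem}[Generation, {\cite[Theorem 1.1]{LLLM}}]\label{thm:gen}
The objects $L_\alpha$, $\alpha\in\PP$, generate $\W(M,\xi)$.
\end{theorem}

\begin{theorem}[Formality, {\cite[Theorem 1.2]{LLLM}}]\label{thm:formal}
The $A_\infty$-algebra $\bigoplus_{\alpha,\beta\in\PP}\CW^*(L_\alpha,L_\beta)$ is quasi-isomorphic over $\Z$ to the graded associative algebra $\widetilde B(\V)$.
\end{theorem}

\subsection{Motivations and Earlier Work.}
The algebra $\widetilde B(\V)$ comes from hypertoric category $\mathcal O$ \cite{BLPPW}. For cyclic arrangements $M$ is a symmetric product of a punctured plane, and the conjecture was proved in \cite{LLM} using, among other results, the computations of Lekili and Polishchuk \cite{LP}. In the general case, the proof of Theorem \ref{thm:gen} in \cite{LLLM} cuts $M$ into cornered sectors and applies sectorial descent. It then removes the superfluous generators by an induction over the vertices, using clean Lagrangian surgeries in a resolved compactification. None of these steps occurs here, and we use no result of \cite{LLLM}.

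The starting point of our argument is topological. Yoshinaga \cite{Yos}, using the count of critical points conjectured by Varchenko, showed that the chambers missing a generic hyperplane are the stable manifolds of a Morse function on $M$. They are thus dual to the cells in the Lefschetz hyperplane theorem. We prove a symplectic version of this and combine it with the generation argument of Ganatra, Pardon and Shende \cite{GPS2}; compare also \cite{CDGG}.

For Theorem \ref{thm:formal} we keep two ideas of \cite{LLLM}, whose computation follows Auroux \cite{Aur}: generators are labelled by winding numbers, and this labelling forces formality. Our coordinates near the chambers are a version of the punctured cotangent bundle of McBreen, Shende and Zhou \cite{MSZ}. They replace the neighbourhoods of McLean \cite{McL} used in \cite{LLLM}. Computing a product by creating a triple intersection point is a familiar device in Floer theory.

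\subsection{Idea of the Proof.}
Let $\phi$ be the Stein potential of $M$, and shift $\xi$ so that it is negative at every vertex. Consider the potential $\phi+N|\xi|^2$ for large $N$. When $d=1$, it has a minimum near $\xi=0$ and a saddle just to the left of each puncture. The unstable manifolds of the saddles are the intervals $L_\alpha$. The relative core consists of one loop through each saddle and a ray from the minimum to the stop. Any Lagrangian can be pushed off the ray, and is then built from the $L_\alpha$ dual to the loops that it crosses. The same happens in every dimension, with the ray replaced by its product with the core of the fibre $\xi^{-1}(0)$.

To compute morphisms, we wrap by rotating about the hyperplanes. The chords with a given vector $k$ of winding numbers start on one face $P_k$ of a slightly shrunken chamber. Since $P_k$ is convex, a small perturbation leaves one chord, which can be placed anywhere in $P_k$. To multiply the chords of classes $k$ and $k'$, we place both at a point of $P_{k+k'}=P_k\cap P_{k'}$. The triangles to be counted then have zero area, so the product, including its sign, is a matter of linear algebra.

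\subsection{Outline.}
Section \ref{sec:background} lists the general results that we quote. Section \ref{sec:geometry} defines the stopped manifold and a class of harmless deformations of it. Theorem \ref{thm:gen} is proved in Section \ref{sec:generation} and Theorem \ref{thm:formal} in Section \ref{sec:floer}. These last two sections are independent of each other.

\section{Recollections on Wrapped Fukaya Categories}\label{sec:background}

\subsection{Stops and Wrapping.}
Let $X$ be a Liouville manifold and $\ff\subset\partial_\infty X$ a closed subset. The \emph{relative core} $\cc\subset X$ is the closed set of points whose forward Liouville trajectory is bounded or converges to $\ff$. Besides the basic properties of Floer cohomology \cite{Sei}, we use the following facts.

\begin{enumerate}[(W1)]
\item \cite[\S1.1]{GPS2} A Liouville hypersurface in $\partial_\infty X$, its core, and the associated Liouville sector define quasi-equivalent categories. A deformation of the pair formed by $X$ and the hypersurface induces a quasi-equivalence, which matches the two ends of any continuous family of objects.

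\item \cite[\S3, Lemma 3.29]{GPS1}, \cite[\S2]{GPS2} A positive isotopy $(L^t)_{t\ge0}$ avoiding $\ff$ is cofinal if its speed is at least $1$ for some contact form on $\partial_\infty X\setminus\ff$. In that case $\HW^*(L^0,K)=\varinjlim\HF^*(L^t,K)$, where the maps are products with continuation elements. For a short isotopy the continuation element is the unit of $H^*(L^0)$, and in general it is a product of such elements. The full subcategory of $\W(X,\ff)$ on a set of objects is the localization, at continuation elements, of a directed Fukaya category of their cofinal wrappings.

\item \cite[Theorem 1.5]{GPS2} There is a fully faithful K\"unneth bifunctor from $\W(X,\ff)$ and $\W(\C,\{\pm\infty\})$ to the category of $X\times\C$ stopped at $\partial_\infty(\cc\times\R)$. It sends $(K,\Gamma)$ to the cylindrized product $K\mathbin{\tilde\times}\Gamma$.

\item \cite[Theorem 1.10]{GPS2} Suppose that a positive isotopy from $L$ to $L^w$ crosses a stop once, transversely, at a smooth Legendrian point. Then the cone of $L^w\to L$ is the linking disk at that point. Up to shift, this disk depends only on the component of the smooth Legendrian locus.
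\end{enumerate}

\subsection{A Generation Criterion.}
The proof of \cite[Theorems 1.13 and 1.14]{GPS2} gives the following statement about a single object. We repeat the argument.

\begin{proposition}\label{prop:criterion}
Let $S_1,\dots,S_m$ be connected Lagrangian submanifolds that are open subsets of $\cc$. Let $L_j$ be an object meeting $\cc$ exactly once, transversely, at a point of $S_j$. Then every object $K$ with $K\cap\cc\subset\bigcup_jS_j$ is generated by $L_1,\dots,L_m$.
\end{proposition}

\begin{proof}
The set $K\cap\cc$ is compact, so after a small perturbation it is finite and transverse. Rotate one end of $\ii\R\subset\C$ positively through $+\infty$, which turns $\ii\R$ into a zero object. The corresponding isotopy takes $K\mathbin{\tilde\times}\ii\R$ to a zero object, and crosses the product stop once over each point of $K\cap\cc$. By (W4), $K\mathbin{\tilde\times}\ii\R$ is an iterated cone of linking disks of the Legendrians $S_j\times\{+\infty\}$. The same argument applied to $L_j$ shows that $L_j\mathbin{\tilde\times}\ii\R$ is such a linking disk, up to shift. Now use the full faithfulness in (W3).
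\end{proof}

\section{Symplectic Geometry of Hyperplane Complements}\label{sec:geometry}

\subsection{Hyperplane Arrangements.}
Let $\ell_1,\dots,\ell_n,\xi$ be real affine functions on $\C^d$, with coordinates $z=x+\ii y$. The linear parts $a_i$ of the $\ell_i$ are assumed to span. Put $H_i=\ell_i^{-1}(0)$ and $H_I=\bigcap_{i\in I}H_i$. The arrangement is \emph{simple} if every nonempty $H_I$ has codimension $|I|$. The function $\xi$ is a \emph{polarization} if $d\xi$ is not in the span of fewer than $d$ of the $a_i$. For $\alpha\in\{\pm\}^n$ let
\[
\Delta_\alpha=\{x\in\R^d\mid\alpha(i)\ell_i(x)\ge0\text{ for all }i\}.
\]
Then $\PP$ consists of those $\alpha$ for which $\Delta_\alpha$ is nonempty and $\xi$ is bounded above on it. For such $\alpha$, the function $\xi$ is proper on $\Delta_\alpha$, because it is nonconstant on every edge.

Add a constant to $\xi$ so that $\xi\le-2$ at all vertices. If $H_I=\emptyset$, some linear combination of the $\ell_i$, $i\in I$, equals $1$. So for small $\delta_0>0$ and every $z$, the set $I(z)=\{i\mid|\ell_i(z)|<\delta_0\}$ has $H_{I(z)}\ne\emptyset$, and the corresponding $a_i$ are independent. Let $U=\{z\mid|I(z)|=d\}$. This is a union of small polydisks about the vertices, and we may assume that $\rRe\xi<-1$ on it.

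\subsection{The Liouville Structure.}
As in \cite{LLLM}, the potential on $M$ is $\phi=\sum_i(|\ell_i|^2+|\ell_i|^{-2})$. Up to a constant factor, its Liouville form and its complete K\"ahler metric are
\[
\lambda_\st=\tfrac12\sum_i\big(|\ell_i|^2-|\ell_i|^{-2}\big)\,d\arg\ell_i,\qquad
\|v\|^2=\sum_i\big(1+|\ell_i|^{-4}\big)|a_i(v)|^2 .
\]
The Liouville field is $Z_\st=\frac14\nabla\phi$. The norm $\|\cdot\|$ dominates a multiple of the Euclidean norm.

\begin{lemma}\label{lem:standard}
\begin{enumerate}[(i)]
\item $Z_\st=z/2+O(1)$ in the Euclidean norm. Moreover $\|Z_\st\|^2\le\phi$, and $\|Z_\st\|\to\infty$ as $\phi\to\infty$.
\item At each point outside $U$ there is a vector $v$ with $d\xi(v)=1$ and $\|v\|=O(1)$.
\end{enumerate}
\end{lemma}

\begin{proof}
The field $Z_\st$ is the orthogonal projection to $TM$ of the Liouville field $\widetilde Z$ of $(\C^*)^n$. The components of the latter are
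\[
\widetilde Z_i=\frac{\ell_i}{2}\cdot\frac{|\ell_i|^4-1}{|\ell_i|^4+1}=\frac{a_i(z)}2+O(1).
\]
Choose $v=z/2+O(1)$ with $a_i(v)=\widetilde Z_i$ for $i\in I(z)$. The weights $1+|\ell_i|^{-4}$ are bounded for $i\notin I(z)$, so $\|v-\widetilde Z\|=O(1)$. Hence $Z_\st$ is at bounded distance from both $v$ and $\widetilde Z$. This gives (i), since $\|\widetilde Z\|^2\le\phi$ and $\|\widetilde Z\|\to\infty$. For (ii), solve $d\xi(v)=1$ and $a_i(v)=0$ for $i\in I(z)$, which is possible because $|I(z)|<d$.
\end{proof}

Let $\D\subset\C$ be the closed disk of radius $\rho$ about $0$, and put $M_\D=M\cap\xi^{-1}(\D)$. By (i) we can fix $\rho$ so large that $Z_\st|\xi|\ge|\xi|/4$ wherever $|\xi|\ge\rho$, and that $|\xi|<\rho$ on $\overline U$. Then $M$ is obtained from $M_\D$ by attaching half of the symplectization of $\partial M_\D$. The stop defining $\W(M,\xi)$ is the fibre $\xi^{-1}(\rho)\subset\partial M_\D$, truncated at a large value of $\phi$. We check below that it is a Liouville hypersurface.

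\subsection{Deformations.}
Write $\lambda_\C=\frac12r^2\,d\arg$ and $\omega_\C=d\lambda_\C$ on $\C$.

\begin{definition}
A form $\lambda=\lambda_\st+\sigma+\xi^*\nu$ on $M_\D$ is \emph{admissible} if the following hold.
\begin{enumerate}[(a)]
\item $\sigma$ is a compactly supported smooth $1$-form on $\C^d$, and $\nu$ is a smooth $1$-form on $\D$.
\item Both forms change sign under complex conjugation.
\item There is $c>0$ with $d\lambda(v,\ii v)\ge c\|v\|^2$ for all $v$.
\end{enumerate}
It is \emph{outward} if, in addition, its Liouville field points out of $M_\D$ along $\partial M_\D$.
\end{definition}

Admissible forms make up a convex set. They vanish on the chambers, and their Liouville fields are tangent to the chambers.

\begin{lemma}\label{lem:estimate}
Let $\lambda$ be admissible, with $\omega=d\lambda$ and Liouville field $Z$.
\begin{enumerate}[(i)]
\item $\|Z-Z_\st\|$ and $d\xi(Z)$ are bounded on $M_\D$.
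\item On $M_\D\setminus U$, the $\omega$-horizontal lift $w\colon\C\to TM$ for $\xi$ is bounded. So is $\|Z^v-Z_\st\|$, where $Z^v$ is the Liouville field of the fibres.
\item Let $\chi(r)\ge0$ be a smooth nondecreasing radial function on $\D$, and let $N\ge0$. Then $\lambda+N\xi^*(\chi\lambda_\C)$ is admissible. On $M_\D\setminus U$ its Liouville field $Z_N$ satisfies
\begin{equation}\label{eq:base}
d\xi(Z_N)=\frac{m\,d\xi(Z)+N\chi\,\xi/2}{m+N(\chi+r\chi'/2)},
\end{equation}
where $m$ is a bounded positive function independent of $N$.
\end{enumerate}
\end{lemma}

\begin{proof}
We have $\lambda-\iota_{Z_\st}\omega=\sigma+\xi^*\nu-\iota_{Z_\st}(d\sigma+\xi^*d\nu)$. This is bounded by Lemma \ref{lem:standard}(i), so (i) follows from (c). By (c) again, the $\omega$-orthogonal projection to the complex hyperplane $\ker d\xi$ is bounded. Thus $w$ is bounded by Lemma \ref{lem:standard}(ii), and $Z^v=Z-w(d\xi(Z))$ gives (ii).

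Define $m$ by $w^*\omega=m\,\omega_\C$. It is positive because $\omega$ induces the complex orientation on both $TM$ and $\ker d\xi$. Adding a form pulled back from $\D$ does not change $w$. Evaluating the equation for $Z_N$ on horizontal vectors gives \eqref{eq:base}.
\end{proof}

It follows that $d\phi(Z)=4\langle Z_\st,Z\rangle$ is $O(\phi)$, and is positive for large $\phi$. The same holds for $d\phi(Z^v)$ outside $U$. Suppose that $\lambda$ is outward and $R$ is large. Then $M_\D\cap\{\phi\le R\}$ is a Liouville domain with corners. Its completion $X_\lambda$ is $M_\D$ with half of the symplectization of $\partial M_\D$ attached. The fibres $\xi^{-1}(t)\cap\{\phi\le R\}$, $t\in\partial\D$, are Liouville hypersurfaces, with cores independent of $R$. For $\alpha\in\PP$, the chamber completes to a cylindrical Lagrangian $L_\alpha\subset X_\lambda$, which can meet $\partial M_\D$ only over $-\rho$.

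\begin{proposition}\label{prop:deform}
Let $\lambda$ be outward admissible and $t\in\partial\D\setminus\{-\rho\}$. The category of $X_\lambda$ stopped at the fibre over $t$ is quasi-equivalent to $\W(M,\xi)$, compatibly with the objects $L_\alpha$.
\end{proposition}

\begin{proof}
By \eqref{eq:base} with $\chi=1$, adding $N\xi^*\lambda_\C$ preserves outwardness, and produces it when $N$ is large. So the piecewise linear path
\[
\lambda_\st,\quad\lambda_\st+N\xi^*\lambda_\C,\quad\lambda+N\xi^*\lambda_\C,\quad\lambda
\]
consists of outward forms for large $N$. The estimates above are uniform along it, so one $R$ serves throughout. Move $t$ to $\rho$ inside $\partial\D\setminus\{-\rho\}$ and apply (W1). All the forms tame the standard complex structure, so the gradings are unchanged.
\end{proof}

\section{Generating Lagrangians}\label{sec:generation}

\subsection{The Critical Points.}
Take $N\gg0$, and consider the outward form $\lambda_N=\lambda_\st+N\xi^*\lambda_\C$. Its Liouville field $Z$ is a quarter of the K\"ahler gradient of
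\[
\Phi=\phi+N|\xi|^2 .
\]
By \eqref{eq:base},
\begin{equation}\label{eq:radial}
d\xi(Z)=\xi/2+O(1/N)\quad\text{on }M_\D\setminus U.
\end{equation}
The field $Z^v$ does not depend on $N$. Fix $R$ such that $d\phi(Z^v)>0$ wherever $\phi\ge R$ in $M_\D\setminus U$. Then every critical point of $\Phi$ outside $U$ has $\xi=O(1/N)$ and $\phi<R$.

\begin{lemma}\label{lem:critical}
For large $N$, every critical point of $\Phi$ in $U$ is nondegenerate of index $d$, and its unstable manifold is $L_\alpha$ for some $\alpha\in\PP$.
\end{lemma}

\begin{proof}
Near a vertex $H_I$, use the $\ell_i=x_i+\ii y_i$, $i\in I$, as coordinates. Then $\xi=\xi(H_I)+\sum_ic_i\ell_i$, with all $c_i$ real and nonzero. The critical point equations are
\[
\ell_i|\ell_i|^{-4}=Nc_i\,\xi+g_i\qquad(i\in I),
\]
where the $g_i$ are smooth on the closed polydisk, independent of $N$, and real at real points. Since $\rRe\xi<-1$, a solution has $|\ell_i|^{-4}\ge cN^{4/3}$ with $c>0$ fixed. The imaginary parts of the equations give $N^{4/3}|y|=O(N|y|)$, so $y=0$. The real parts give $c_i\ell_i<0$ for all $i\in I$. Thus $\xi$ is bounded above on the chamber containing the solution, and this chamber is some $L_\alpha$ with $\alpha\in\PP$.

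By symmetry under conjugation, the Hessian has no terms mixing $x$ and $y$. In the $y$-directions it is $-2\sum_i|\ell_i|^{-4}dy_i^2+O(N)$, which is negative definite. On the chamber, $\Phi$ is proper with positive definite Hessian. So the critical point has index $d$, and it is the only one in $L_\alpha$. Since $Z$ is tangent to $L_\alpha$, the unstable manifold is $L_\alpha$.
\end{proof}

Denote these critical points by $p_\alpha$ and their Lagrangian stable manifolds by $S_\alpha$.

\subsection{Proof of Theorem \ref{thm:gen}.}
There are three steps.

\paragraph{Step 1: splitting the form near a fibre.}
Let $F=M\cap\xi^{-1}(0)$, with Liouville form $\lambda_F=\lambda_\st|_F$ and core $\cc_F$. For $j=1,2$ put
\[
K_j=\{\phi|_F\le R+j\}\times\{|\zeta|\le j\}\subset F\times\C .
\]
Choose a real vector $e$ with $d\xi(e)=1$, and embed $K_2$ in $M$ by $(p,\zeta)\mapsto p+N^{-1/2}\zeta e$. As $N\to\infty$, the pullbacks of $\lambda_N$ and $\Phi$ converge in $C^\infty(K_2)$ to $\lambda_F+\lambda_\C$ and $\phi|_F+|\zeta|^2$. The limiting Liouville field strictly increases the limiting function outside the interior of $K_1$.

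Using a fixed cutoff, invariant under conjugation, replace $\lambda_N$ by a form $\lambda$ that equals $\lambda_F+\lambda_\C$ on $K_1$ and equals $\lambda_N$ outside $K_2$. For large $N$ it is outward admissible. Outside $K_1$, its Liouville field $Z$ strictly increases $\Phi$ except at the points $p_\alpha$. The Liouville flow extends $K_1$ to an open embedding $F\times\C\subset X_\lambda$. The chambers $L_\alpha$ lie over $\xi\le-2$ and are not affected.

\paragraph{Step 2: the relative core.}
By \eqref{eq:radial} and Step 1, $d\xi(Z)=\xi/2+o(N^{-1/2})$ outside $U$. Hence $Z$ increases both $\rRe\xi$ and $|\xi|$ on the region $\rRe\xi\ge\frac12N^{-1/2}$ of $M_\D$. The flow therefore carries the domains
\[
\xi^{-1}(t)\cap\{\phi\le R\},\qquad N^{-1/2}\le t\le\rho,
\]
to a family of Liouville hypersurfaces at infinity that avoids the $L_\alpha$. By (W1) and Proposition \ref{prop:deform}, we may take as our stop the core of the member $t=N^{-1/2}$. This is the limit of $\cc_F\times\{1\}$ under the flow.

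A bounded forward trajectory either stays in $K_1$, and then lies in $\cc_F\times\{0\}$, or converges to some $p_\alpha$. So the relative core is
\[
\cc=\big(\cc_F\times[0,\infty)\big)\cup\bigcup_\alpha S_\alpha .
\]
In particular $L_\alpha$ meets $\cc$ only at $p_\alpha$, where it is transverse to $S_\alpha$. Near $p_\alpha$ the set $\cc$ coincides with the local stable manifold. Indeed, if other points of $\cc$ converged to $p_\alpha$, their trajectories would accumulate on $L_\alpha\setminus\{p_\alpha\}$, and $\cc$ is closed and invariant. By invariance, $S_\alpha$ is a submanifold and is open in $\cc$.

\paragraph{Step 3: leaving the ray.}
Let $K$ be any object. It avoids the stop, so it misses $\cc_F\times[T,\infty)$ for some $T>0$. Choose a compactly supported function $\chi\ge0$ on $F\times\C$ equal to $1$ on $\cc_F\times[0,T]$. Along $F\times\R$, the Hamiltonian field of $-\chi\rIm\zeta$ is $\chi\,\partial_{\rRe\zeta}$. Its time-$T$ flow thus maps $\cc_F\times[0,\infty)$ into $\cc_F\times[T,\infty)$. The inverse of this flow takes $K$ to an isomorphic object that meets $\cc$ only in $\bigcup S_\alpha$. Proposition \ref{prop:criterion} finishes the proof. \qed

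\section{Computing Floer Cohomologies}\label{sec:floer}

\subsection{The Convolution Algebra.}\label{ss:algebra}
By definition \cite{BLPPW,LLLM},
\[
\widetilde B(\V)=\bigoplus_{\alpha,\beta\in\PP}\frac{\Z[u_1,\dots,u_n]}{(u_S\mid\Delta_\alpha\cap\Delta_\beta\cap H_S=\emptyset)}\,f_{\alpha\beta},\qquad u_S=\prod_{i\in S}u_i .
\]
The product is linear over the $u_i$, and $f_{\alpha\beta}f_{\beta\gamma}=u_Sf_{\alpha\gamma}$ with $S=\{i\mid\alpha(i)=\gamma(i)\ne\beta(i)\}$. Each $u_i$ has degree $2$, and the degree of $f_{\alpha\beta}$ is the number of places where $\alpha$ and $\beta$ differ.

Regard sign sequences as vectors in $\mathbb F_2^n$, so that $\alpha+k$ makes sense for $k\in\Z^n$. Call $k$ \emph{allowed} for $\alpha$ if $k\in\N^n$ and $\Delta_\alpha\cap H_{\supp k}\ne\emptyset$. To the monomial $u^mf_{\alpha\beta}$ attach the vector $k$ with $k_i=2m_i$ if $\alpha(i)=\beta(i)$, and $k_i=2m_i+1$ otherwise. Then $\widetilde B(\V)$ has a basis $e_{\alpha,k}$, where $\alpha,\alpha+k\in\PP$ and $k$ is allowed for $\alpha$. The degree of $e_{\alpha,k}$ is $|k|=\sum k_i$, and
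\begin{equation}\label{eq:rule}
e_{\alpha,k}\,e_{\alpha+k,k'}=
\begin{cases}
e_{\alpha,k+k'}&\text{if $k+k'$ is allowed for $\alpha$,}\\
0&\text{otherwise.}
\end{cases}
\end{equation}

\subsection{A Normal Form near the Chambers.}
Put $\ell_0=\xi+\rho$. The arrangement $H_0,\dots,H_n$ is again simple, and $\Pi=\bigcup_{\alpha\in\PP}\Delta_\alpha\cap\{\ell_0\ge0\}$ is compact.

\begin{proposition}\label{prop:normal}
There are an outward admissible form $\lambda$, a number $\delta>0$, and planar Liouville forms $\kappa_0,\dots,\kappa_n$ with the following property. Near each $x\in\Pi$, with $I=\{i\mid|\ell_i(x)|\le\delta\}$, the complex functions $\ell_i$, $i\in I$, extend by real functions $s,p$ to coordinates on $\C^d$ in which
\begin{equation}\label{eq:normal}
\lambda=\sum_{i\in I}\ell_i^*\kappa_i-p\,ds .
\end{equation}
The real locus is $\{\rIm\ell_i=0,\ p=0\}$. For $i\ge1$, we have $\kappa_i=\frac12(r^2-r^{-2})\,d\arg$ near the origin.
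\end{proposition}

\begin{proof}
We work near a compact neighbourhood of $\Pi$.

\paragraph{Step 1: commuting normal fields.}
We construct vector fields $v_i$ on $\R^d$, defined near $H_i$, with $v_i\ell_j=\delta_{ij}$ and $[v_i,v_j]=0$ near $H_i\cap H_j$. Suppose that $v_0,\dots,v_{i-1}$ are given. Simplicity and a partition of unity provide a field $v$ near $H_i$ with $v\ell_j=\delta_{ij}$ near each $H_i\cap H_j$. For $j=0,\dots,i-1$ in turn, let $\bar v$ be the $v_j$-invariant field that agrees with $v$ along $H_j$. Replace $v$ by $v+\chi(\ell_j)(\bar v-v)$, where $\chi$ is a narrow bump function. Then $v$ commutes with $v_j$ near $H_j$.

The conditions already achieved persist. Indeed, near the relevant intersections, the earlier fields commute with $v_j$ and annihilate $\ell_j$, and the flow of $v_j$ changes each $\ell_l$ by a constant. Set $v_i=v$.

The conditions $\nabla\ell_i=v_i$ near $H_i$ are locally solvable and are convex in the dual metric. So they hold for some Riemannian metric $g$. Choose $\delta$ so that all these identities hold wherever the $|\ell_i|$ involved are less than $2\delta$.

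\paragraph{Step 2: the model.}
Identify $\C^d=T\R^d$ with $T^*\R^d$ using $g$. Near $x$, choose coordinates $((\ell_i)_{i\in I},s)$ on $\R^d$ with $v_i=\partial/\partial\ell_i$. The momentum conjugate to $\ell_i$ is $g(y,v_i)=\rIm\ell_i$. Hence
\[
-g(y,dx)=-\sum_{i\in I}\rIm\ell_i\,d\rRe\ell_i-p\,ds .
\]
On $\C^*$, with coordinate $\zeta$, consider
\[
\eta=\tfrac12d\big(\chi(r)\rRe\zeta\rIm\zeta\big)-m(r)\,d\arg\zeta .
\]
Here $\chi$ and $m$ vanish for $r\ge\delta$, the function $m$ is nonincreasing, and $\chi=1$, $m=\frac12r^{-2}$ near $0$. The form $\lambda_1=-g(y,dx)+\sum_{i\ge1}\ell_i^*\eta$ has the shape \eqref{eq:normal}, with $\kappa_i=-\rIm\zeta\,d\rRe\zeta+\eta$ for $i\ge1$. It satisfies the taming condition (c) for small $|y|$, because $d\eta\ge0$ and $d\eta=r^{-4}\omega_\C$ near $0$.

\paragraph{Step 3: patching.}
The difference $\lambda_1-\lambda_\st$ is smooth across the hyperplanes and odd under conjugation. So it equals $du+\sigma_1$, with $u$ linear in $y$ and $\sigma_1=O(|y|)$. Choose a cutoff $\chi=\chi_1(x)\chi_2(|y|)$, equal to $1$ near $\Pi$ and supported where $|y|$ is small, such that $|y|\,|d\chi|$ is uniformly small. For this it suffices that $\chi_2$ vary slowly as a function of $\log|y|$. The differential of $\lambda_\st+d(\chi u)+\chi\sigma_1$ is
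\[
(1-\chi)\,d\lambda_\st+\chi\,d\lambda_1+d\chi\wedge\sigma_1 .
\]
This form is therefore admissible, and it equals $\lambda_1$ near $\Pi$. Finally, make it outward by adding a large term as in Lemma \ref{lem:estimate}(iii), supported in $r>\rho-\delta/2$. Near $\Pi$ this changes only $\kappa_0$.
\end{proof}

\subsection{The Wrapping.}\label{ss:wrap}
From now on $X=X_\lambda$, with $\lambda$ as in Proposition \ref{prop:normal}. Fix $\Lambda\gg0$. For $i\ge1$ put
\[
\mu_i=\tfrac12\big(|\ell_i|^{-2}-|\ell_i|^2\big),\qquad\theta_i=-\arg\ell_i
\]
at points near $\Pi$ where this $\mu_i$ exceeds $\Lambda-2$. There $\ell_i^*\kappa_i=\mu_i\,d\theta_i$.

The wall $H_0$ will be treated in the same way, except that its angle is real-valued. Let $F=M\cap\xi^{-1}(-\rho)$, with core $\cc_F$. The Reeb field of $\partial M_\D$ is $w(\ii\xi)/\lambda(w(\ii\xi))$. We may take the denominator to be at least $1$, by enlarging the last term added in Proposition \ref{prop:normal}. Then the Reeb field is bounded in a complete metric. For small $\epsilon$, the Reeb and Liouville flows give an embedded region
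\[
E=F\times[\Lambda,\infty)_\mu\times(-2\epsilon,2\epsilon)_\theta\subset X,\qquad\lambda=\lambda|_F+\mu\,d\theta,
\]
with $\mu=\Lambda$ on $\partial M_\D$. The chambers meet $E$ in $\theta=0$.

By Proposition \ref{prop:deform}, the stop may be a truncated fibre just counterclockwise from $F$. This is the graph of a $C^1$-small positive function $\theta$ on a domain in $F$. Straightening the graph and sliding it, we may take the stop to be $\ff=\cc_F\times\{\theta=\epsilon\}$. Choose a diffeomorphism $\theta\mapsto\theta_0$ from $(-2\epsilon,\epsilon)$ to $(-2\epsilon,\infty)$ that is the identity for $\theta\le\epsilon/2$, and whose derivative $\theta_0'$ is at least $1$ and tends to $\infty$. With $\mu_0=\mu/\theta_0'$, we have $\mu\,d\theta=\mu_0\,d\theta_0$, and the stop lies at $\theta_0=\infty$.

Near $\Pi\cap H_0$, the splitting of $E$ agrees with \eqref{eq:normal}. So $\mu_0,\theta_0$ extend slightly into $M_\D$ as functions of $\ell_0$, and the other $\mu_i,\theta_i$ extend to $E$ by pullback from $F$. Wherever they are defined, the functions $\mu_0,\dots,\mu_n$ Poisson commute and satisfy $Z\mu_i=\mu_i$. The flow of $\mu_i$ translates $\theta_i$ and fixes the other coordinates.

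Our Hamiltonians will be functions of $(\mu_0,\dots,\mu_n)$ that do not depend on $\mu_i$ near the edge of its domain. We set $\mu_i=0$ outside that domain, and write $\partial_i=\partial/\partial\mu_i$. Such Hamiltonians are defined near the orbits of the chambers, which is all that we need.

Choose a smooth function $G(\mu_0,\dots,\mu_n)\ge0$ with these properties:
\begin{enumerate}[(G1)]
\item $G=0$ exactly when all $\mu_i\le\Lambda$, and $dG\ne0$ elsewhere;
\item $\partial_iG\ge0$, with equality when $\mu_i\le\Lambda$;
\item $G$ is proper on $[0,\infty)^{n+1}$, and $1+G$ is homogeneous of degree one on $\{G\ge1\}$.
\end{enumerate}
For example, define $G$ implicitly by $\sum_ih(\mu_i/(1+G))=h_1(G)$. Here $h$ vanishes on $(-\infty,\Lambda]$ and has $h'>0$ and $h\to\infty$ beyond, while $h_1(0)=0$, $h_1'>0$ on $[0,1)$, and $h_1=1$ on $[1,\infty)$.

\begin{lemma}\label{lem:cofinal}
The isotopy $L_\alpha^t=\psi_{tG}(L_\alpha)$, $t\ge0$, is a cofinal wrapping.
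\end{lemma}

\begin{proof}
By (G3) it is a positive isotopy of cylindrical Lagrangians. It avoids the stop because $\theta_0$ stays finite. Let $\Sigma$ be the set swept out by the compact set $L_\alpha\cap\{G=1\}$. The flow preserves every $\mu_i$. So a sequence in $\Sigma$ can diverge only in $E$, with bounded $F$-component, $\mu_0\ge\Lambda$ and $\theta_0\to\infty$. Then $\mu\to\infty$ and $\theta\to\epsilon$, so the sequence approaches $\ff$. Thus $\Sigma$ is bounded over each compact subset of $\partial_\infty X\setminus\ff$, and some section of the symplectization of $\partial_\infty X\setminus\ff$ lies above $\Sigma$. For the contact form given by this section the speed is at least $2$, and (W2) applies.
\end{proof}

By Sard's theorem, $L_\alpha^t$ and $L_\beta^{t'}$ are disjoint at infinity for almost all values of $t-t'$, including all small positive ones. We only use such values.

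\subsection{Generators and Products.}
The map $(-\arg\ell_1,\dots,-\arg\ell_n)$ is constant on each chamber. Extend it to $X$ by retracting to $M_\D$ along $Z$. Suppose that $L$ and $L'$ come with isotopies from $L_\alpha$ and $L_\beta$. A point of $L\cap L'$ then determines a path from $L_\alpha$ to $L_\beta$. Along this path the map changes by $\pi k$, where $k\in\Z^n$ and $\beta=\alpha+k$. We call $k$ the \emph{class} of the point. Classes add under all counts of holomorphic polygons, because the boundary of a polygon is null-homotopic. Write $\HF_k$ and $\HW_k$ for the summands of class $k$.

We will compare these with a linear model. Let $k\in\N^n$ be such that the $a_i$, $i\in\supp k$, are independent. Choose an inner product on $\R^d$ for which they are orthonormal, and give $\C^d$ the associated Hermitian structure. Let $A_k$ be the symmetric operator with quadratic form $\sum k_ia_i^2$. For small $\varepsilon>0$, put
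\[
R_k=\exp\big(\ii(\varepsilon-\pi A_k)\big),\qquad\oo_k=\HF^*(R_k\R^d,\R^d).
\]
The Floer cohomology is taken in $\C^d$. The grading and Spin structure of $R_k\R^d$ are transported from $\R^d$ along the one-parameter group. The group $\oo_k$ is the orientation line of the origin. Its degree is $|k|$, since the small positive rotation gives degree $0$ and each clockwise half turn adds $1$. The choices form a contractible space, so $\oo_k$ depends only on $k$.

If the $a_i$, $i\in\supp(k+k')$, are independent, the triple $R_{k'}R_k\R^d$, $R_{k'}\R^d$, $\R^d$ gives an associative product
\begin{equation}\label{eq:linear}
\oo_k\otimes\oo_{k'}\longrightarrow\oo_{k+k'} .
\end{equation}
It is an isomorphism. Indeed, every triangle has zero area, so the constant one is the only solution. Its linearized operator is injective for the same reason, and has index $|k+k'|-|k|-|k'|=0$.

\begin{proposition}\label{prop:floer}
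There is a constant $C$ with the following property. Let $\alpha$ and $\beta=\alpha+k$ lie in $\PP$, and let $t>t'\ge0$.
\begin{enumerate}[(i)]
\item If $k$ is not allowed for $\alpha$, then $\HF_k(L_\alpha^t,L_\beta^{t'})=0$.
\item If $k$ is allowed for $\alpha$ and $t-t'>C|k|$, there is a canonical isomorphism $\HF_k(L_\alpha^t,L_\beta^{t'})\cong\oo_k$.
\item If $k+k'$ is allowed for $\alpha$, the Floer product of two such groups, of classes $k$ and $k'$, is \eqref{eq:linear}.
\end{enumerate}
\end{proposition}

\begin{proof}
The argument uses only intersection points and their linear data. These are preserved by a common Hamiltonian flow, so we may assume that the last Lagrangian is unwrapped.

\paragraph{Step 1: the chords.}
Set $k_0=0$. For a Hamiltonian $H(\mu_0,\dots,\mu_n)$, a point of $L_\alpha$ starts a time-one chord of class $k$ exactly when
\begin{equation}\label{eq:chord}
\partial_iH=\pi k_i\quad\text{for }i=0,\dots,n.
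\end{equation}
For $H=tG$, this forces $k\ge0$, and $\mu_i>\Lambda$ for $i\in\supp k$. Since $\Pi$ is compact and $\Lambda$ is large, $k$ must then be allowed. This proves (i).

Now let $k$ be allowed. Choose a function $b(\mu)$ that vanishes for $\mu\le\Lambda-1$, with $0\le b'<1$ for $\mu<\Lambda$ and $b'=1$ for $\mu\ge\Lambda$. Choose $\chi$ equal to $1$ on $[0,1]$ and to $0$ on $[2,\infty)$. Put
\[
G_{t,k}=tG+\chi(G)\sum_i\pi k_i\,b(\mu_i).
\]
This is linear in $(t,k)$, and $\psi_{G_{t,k}}(L_\alpha)$ differs from $L_\alpha^t$ by a compactly supported isotopy. By (G3), the gradient of $G$ is bounded away from zero on $\{G\ge1\}$. So for suitable $C$ and $t>C|k|$, equation \eqref{eq:chord} for $G_{t,k}$ has no solution there. We may also assume that $\partial_0G_{t,k}\ge0$.

On $\{G\le1\}$, the function $f=G_{t,k}-\pi\sum_ik_i\mu_i$ has
\begin{equation}\label{eq:signs}
\partial_if=t\,\partial_iG+\pi k_i\big(b'(\mu_i)-1\big)\quad
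\begin{cases}
\ge0&\text{if }\mu_i\ge\Lambda,\\
<0&\text{if }\mu_i<\Lambda,\ k_i>0,\\
=0&\text{if }\mu_i<\Lambda,\ k_i=0.
\end{cases}
\end{equation}
By \eqref{eq:signs} and (G1), the chords of class $k$ start precisely on
\[
P_k=\{x\in L_\alpha\mid\mu_i\le\Lambda\text{ for all }i,\ \ \mu_i=\Lambda\text{ for }i\in\supp k\}.
\]
Here $P_0$ is the convex polytope obtained from $\Delta_\alpha\cap\{\ell_0\ge0\}$ by moving the walls $H_1,\dots,H_n$ slightly inward, and $P_k$ is a face of it. This face is nonempty, because $k$ is allowed and the arrangement is simple.

\paragraph{Step 2: one generator.}
Start from the cotangent fibres in \eqref{eq:normal}. In each $\ell_i$-plane, bend the vertical lines near the origin into level curves of $\mu_i$. This gives a Lagrangian foliation transverse to $L_\alpha$, along whose leaves the $\mu_i$ are constant. It identifies a neighbourhood of $P_0$ in $X$ with one in $T^*L_\alpha$. Functions on $L_\alpha$, extended to be constant on the leaves, generate fibrewise translations.

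Pick any $x_0\in P_k$. Let $q$ be compactly supported on $L_\alpha$ and equal to $|x-x_0|^2$ near $P_0$. Put $L_{\alpha,\varepsilon}=\psi_{\varepsilon q}(L_\alpha)$. Near $P_k$, the flow of $G_{t,k}$ is the flow of $f$ followed by the rotations $\theta_i\mapsto\theta_i+\pi k_i$, and these rotations carry $L_\alpha$ to $L_\beta$. So for small $\varepsilon$, the points of class $k$ in $\psi_{G_{t,k}}(L_{\alpha,\varepsilon})\cap L_\beta$ are the critical points of $f+\varepsilon q$ near $P_k$.

On $L_\alpha$, each $\mu_i$ is a monotone function of the affine function $\ell_i$. By \eqref{eq:signs}, every term $\partial_if\,d\mu_i$ is nonnegative along straight rays leaving $x_0$. Hence $x_0$ is the only critical point of $f+\varepsilon q$, and it is a nondegenerate minimum. Thus $\HF_k$ is the orientation line of a single point.

The chord through $x_0$ lies in one chart \eqref{eq:normal}, because $\Lambda$ is large. The chart extends across the hyperplanes, so its frame is canonically homotopic to a constant real frame. In this frame, the linearized flow is the rotation $\exp(-\ii\pi\tau A_k)$, $0\le\tau\le1$, applied to the graph of a positive definite form. Positive definite forms make up a convex set, so the orientation line is canonically $\oo_k$.

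The choices of $x_0$ and $\varepsilon$ form a connected set, along which the point of class $k$ stays unique and transverse. The invariance isomorphisms of Floer cohomology are then given by transport of its orientation line. So the identification with $\oo_k$ is independent of the choices. This proves (ii).

\paragraph{Step 3: the constant triangle.}
Let $k+k'$ be allowed for $\alpha$, and let $\gamma=\beta+k'\in\PP$. Take $t>C|k|$ and $t'>C|k'|$. Choose
\[
x_0\in P_{k+k'}=P_k\cap P_{k'} .
\]
Perturb $L_\alpha$ as in Step 2. Perturb $L_\beta$ in the same way, centred at $\psi_{G_{t,k}}(x_0)$, with parameter $\varepsilon'\ll\varepsilon$. Up to compactly supported isotopy, the Lagrangians $L_\alpha^{t+t'}$, $L_\beta^{t'}$, $L_\gamma$ are
\[
\psi_{G_{t+t',k+k'}}(L_{\alpha,\varepsilon}),\qquad\psi_{G_{t',k'}}(L_{\beta,\varepsilon'}),\qquad L_\gamma .
\]
We have $G_{t+t',k+k'}=G_{t,k}+G_{t',k'}$, and these Hamiltonians commute. By Step 2, the three pairs have unique transverse intersection points in the classes $k$, $k'$ and $k+k'$. For the first pair this holds when $\varepsilon'=0$, and it persists for small $\varepsilon'$. All three points equal $\psi_{G_{t+t',k+k'}}(x_0)$.

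By exactness, the area of a triangle is determined by its corners. So all triangles with these corners have the area of the constant one, and are constant. Over the last tangent plane, the first two are graphs of forms $Q_0>Q_1>0$. As in Step 2, the linear data are therefore canonically homotopic to those defining \eqref{eq:linear}. The constant triangle is regular and contributes that isomorphism. A compact regular moduli space persists when the three Lagrangians are moved into general position, so (iii) follows.
\end{proof}

\subsection{Proof of Theorem \ref{thm:formal}.}
We identify the cohomology algebra first.

\paragraph{Step 1: passing to the limit.}
The line $\oo_0$ has a unique idempotent generator $1$. Multiplication by $1$ is an idempotent automorphism of each $\oo_k$, hence the identity. For small $t-t'>0$, the continuation element generates $\HF^*(L_\alpha^t,L_\alpha^{t'})\cong H^*(L_\alpha)=\Z$, so it is $\pm1\in\oo_0$. The sign is constant by continuity. It is $+$ because products of continuation elements are continuation elements. Thus all continuation elements equal $1$.

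Lemma \ref{lem:cofinal} and Proposition \ref{prop:floer} now show that $\HW_k(L_\alpha,L_{\alpha+k})$ is $\oo_k$ if $k$ is allowed for $\alpha$, and is zero otherwise. The product is \eqref{eq:linear} whenever its target is nonzero.

\paragraph{Step 2: signs.}
For each $i$, choose a generator $\mathsf v_i$ of the line attached to the $i$-th basis vector of $\N^n$. Whenever their product is defined, $\mathsf v_i$ and $\mathsf v_j$ commute or anticommute. So the generators $\mathsf v^k=\mathsf v_1^{k_1}\cdots\mathsf v_n^{k_n}\in\oo_k$ satisfy
\[
\mathsf v^k\,\mathsf v^{k'}=(-1)^{Q(k,k')}\,\mathsf v^{k+k'}
\]
for some bilinear form $Q$ on $\mathbb F_2^n$. This form does not depend on any chamber. Send
\[
e_{\alpha,k}\longmapsto(-1)^{Q(\alpha,k)}\,\mathsf v^k\in\HW_k(L_\alpha,L_{\alpha+k}).
\]
Modulo $2$ we have $Q(\alpha,k)+Q(\alpha+k,k')+Q(k,k')=Q(\alpha,k+k')$. By \eqref{eq:rule}, the map is an isomorphism of graded algebras from $\widetilde B(\V)$ to $\bigoplus_{\alpha,\beta}\HW^*(L_\alpha,L_\beta)$.

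\paragraph{Step 3: formality.}
The directed category of wrappings of the $L_\alpha$ is graded by classes, and continuation elements have class $0$. By (W2), its localization gives a model $\mathcal B=\bigoplus_k\mathcal B_k$ of the endomorphism $A_\infty$-algebra in which all operations add classes. The cohomology of $\mathcal B_k$ lies in degree $|k|$.

Let $\mathcal B'_k\subset\mathcal B_k$ consist of the cochains of degree less than $|k|$ and the cocycles of degree $|k|$. The $j$-th operation has degree $2-j$, so $\mathcal B'=\bigoplus_k\mathcal B'_k$ is an $A_\infty$-subalgebra. For $j\ge3$, its $j$-th operation takes values in degrees less than $|k|$. Hence the inclusion and the projection
\[
\mathcal B\longleftarrow\mathcal B'\longrightarrow\bigoplus_kH^{|k|}(\mathcal B_k)\cong\widetilde B(\V)
\]
are strict $A_\infty$-morphisms, and both are quasi-isomorphisms. \qed

\end{document}
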